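# Ordering the moves between triangulations of a PL manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two triangulations of a closed PL manifold of dimension $d\ge 3$ are joined by local moves that are sorted by type, so that the number of simplices first rises and then falls. This extends a theorem of Burton and He from dimension three to all higher dimensions.

---

Pachner's theorem [Pa] does for triangulations what Reidemeister's does for link diagrams. It says that any two triangulations of a closed PL $d$-manifold are joined by a sequence of local moves, drawn from a list of $d+1$ types. It gives no control over the order in which these moves occur.

For link diagrams, Coward [Co] showed that the moves can be sorted by type. For triangulations, results of this kind have been three-dimensional, and have used special spines. Matveev [Ma] and Piergallini [Pi], and more generally Amendola [Am], showed that 2–3 and 3–2 moves join any two triangulations of a 3-manifold that have equally many vertices and at least two tetrahedra each. Makovetskii also allowed the 0–2 and 2–0 moves, which insert or flatten a pillow of two tetrahedra, and arranged for the increasing moves to come first (see the account in [BH]). The strongest published result we know is that of Burton and He [BH], who rise by 2–3 moves alone and fall by 2–0 moves alone.

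In arbitrary dimension, Adiprasito and Pak [AP] proved that common stellar subdivisions exist, but stellar moves are of infinitely many types. Pachner moves and 2–0 moves are in practical use in dimension four [ST]. As far as we know, the question of whether they can be ordered has been open for every $d\geq4$. We prove that they can.

**Theorem 1.** *Let $K$ and $L$ be triangulations of a closed PL manifold of dimension $d\ge3$. Then one can pass from $K$ to $L$ by making moves of the following kinds, in this order:*

1. *Pachner moves of type $1$–$(d+1)$;*
2. *Pachner moves of type $2$–$d$;*
3. *2–0 moves;*
4. *Pachner moves of type $(d+1)$–$1$.*

*If $K$ and $L$ are joined by Pachner moves none of which changes the number of vertices, then stages 2 and 3 suffice.*

Every move in the first two stages increases the number of $d$-simplices, and every move in the last two decreases it. The ascent uses only two types of move, however large $d$ is. In dimension four, neither the 3–3 move nor the 4–2 move appears. In dimension three, the second part and [Am] give a new proof of the Burton–He theorem for closed manifolds.

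As in [BH] and [ST], triangulations need not be simplicial. A *gluing* is a finite set of $d$-simplices, called *facets*, whose $(d-1)$-faces, called *sides*, are glued in pairs by affine bijections. An *ordered face* of a facet is a nonempty list of distinct vertices of that facet. The ordered faces of a gluing are the classes of these lists under the identifications. A *triangulation* of $M$ is a gluing whose quotient is PL homeomorphic to $M$, and in which no face is identified with itself by a nontrivial permutation. Gluings are considered up to isomorphism.

If a gluing $T$ has $n_k$ ordered faces with $k$ vertices, put $f_T=\sum_k n_kx^k/k!$. For a triangulation, this polynomial counts faces by their number of vertices.

Let $A*B$ be a $(d+1)$-simplex, where $B$ has $j+1$ vertices and $0\le j\le d$. The Pachner move of *index* $j$, or *$j$-move*, replaces $A*\partial B$ by $\partial A*B$. The facets replaced must be distinct, but their union may have identifications on its boundary. The moves in stages 1, 2 and 4 have indices $0$, $1$ and $d$. We call a move *inner* if $1\le j\le d-1$.

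Put
$$b_m=x^m(1+x)^{d+1-m},\qquad c_m=x^m(1+x)^{d+2-m},\qquad p_m=b_m+b_{d+1-m}.$$
A $j$-move adds $c_{j+1}-c_{d+1-j}$ to $f_T$. Since $c_m-c_{m+1}=b_m$, a 1-move adds
$$g=b_2+\dots+b_{d-1},\qquad\text{and}\qquad 2g=p_2+\dots+p_{d-1}.\tag{1}$$

It helps to view a move from one vertex. Suppose that a facet $\rho$ is glued along $i\geq1$ of its sides to the cone from $v$ over those sides. An $i$-move then replaces $\rho$ and this cone by the cone from $v$ over the other sides of $\rho$. We say that $v$ *swallows* $\rho$. For example:

$(*)$ If a 0-move puts a vertex $v$ in any one facet of $A*\partial B$, then $v$ can swallow the others by moves of indices $1,\dots,j$. The result is $v*\partial A*\partial B$.

A *pillow of order $m$*, where $2\le m\le d-1$, consists of distinct facets $\rho,\rho'$ and an affine bijection between them, the *mirror map*. The vertices of $\rho$ are divided into a set $C$ of size $m$ and its complement $X$. The sides opposite the vertices of $C$ are glued to their mirror images by the mirror map. Each other side of $\rho$, together with its mirror image, is called a *wire*.

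Start at a side of a facet outside the pillow, and follow its gluing. Whenever this leads to one end of a wire, cross the wire by the mirror map and follow the gluing at the other end. This *chain* stops at another side outside the pillow. We always require that every wire lies on such a chain. To *flatten* the pillow is to delete $\rho$ and $\rho'$, and to glue the two ends of each chain by the composite map.

Flattening can damage the topology if it makes redundant identifications. To exclude this, let $Z$ be the given gluing, and form a graph $G$. Its vertices are the ordered faces of $Z$, omitting those of the pillow that contain $X$ or its mirror image. For each ordered face of $\rho$ that contains $C$ but not all of $X$, an edge joins that face to its mirror image. The flattening is a *2–0 move* if $G$ is a forest and its components correspond bijectively to the ordered faces of the new gluing.

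Such a move keeps the number of vertices, and we check in Proposition 2 that it keeps the manifold. For $d=3$ it is the usual 2–0 move about an edge. In general it is an uncoloured form of the dipole cancellation of Ferri and Gagliardi [FG].

The next proposition reduces the first part of Theorem 1 to the second. Its arguments are of a standard kind (compare [Li]), and we include them because our triangulations need not be simplicial.

**Proposition 1.** *Any two triangulations of a closed PL $d$-manifold are joined by 0-moves, then inner moves, then $d$-moves.*

*Proof.* We first check, by induction on $d\geq1$, that they are joined by Pachner moves. For simplicial complexes this is Pachner's theorem. A second barycentric subdivision is simplicial, so it is enough to realise barycentric subdivision by moves.

Star the faces of positive dimension in decreasing order of dimension. When the turn of $\sigma$ comes, each facet contains $\sigma$ at most once. So we must replace $\sigma*S$ by $v*\partial\sigma*S$, where $S$ is a sphere of dimension less than $d$. If $S=\partial B$, this is $(*)$.

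Otherwise $S$ is joined to the boundary of a simplex by Pachner moves, and we induct on their number. Let the first one turn $S$ into $S'$ by replacing $A*\partial B$ with $\partial A*B$. One move turns $\sigma*S$ into $(\sigma*S')\cup(\partial\sigma*A*B)$. By induction we may replace $\sigma*S'$ with $v*\partial\sigma*S'$. Then $v$ swallows the facets of $\partial\sigma*A*B$ one at a time, giving $v*\partial\sigma*S$.

Now suppose that a $j$-move with $j\ge1$ is followed by a 0-move. If the 0-move is not made in a facet just created, the two moves commute. If it is, and $j=d$, they cancel.

In the remaining case $1\le j\le d-1$, and we apply $(*)$ twice. A 0-move and some inner moves turn $A*\partial B$ into $v*\partial A*\partial B$. Inner moves also lead to this cone from $\partial A*B$ with one facet starred. So the pair can be replaced by a 0-move followed by inner moves.

No new 0-moves or $d$-moves have arisen. We may therefore bring the 0-moves to the front, one at a time. The same argument, applied to the rest of the sequence read backwards, takes the $d$-moves to the end. ∎

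The strategy for the second part is taken from Coward [Co]. He simulates an unwanted move by increasing moves, at the cost of adding a "lollipop" to the diagram. He then shows that a single lollipop can be carried through later increasing moves and remain a single lollipop, and he removes the lollipops at the end. A pillow will not play this role for us, because a 1-move can turn one pillow into several. We need a larger object, built in the manner of a shelling.

**Definition 1.** A *fold* in a gluing $Z$ is a list of distinct facets $\rho_1,\rho_1',\dots,\rho_n,\rho_n'$, where $n\geq0$, with mirror maps $\rho_i\to\rho_i'$. Each side of each $\rho_i$ is assigned to one of three kinds.

- A *crease* is glued to its own mirror image by the mirror map.
- An *internal* side is glued to an internal side of some $\rho_k$ with $k\ne i$, and the mirror images of these two sides are glued correspondingly.
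- A *free* side may be glued to anything. Together with its mirror image it forms a *wire*.

A side of $\rho_i$ is *lower* if it is a crease, or if it is internal and glued to some $\rho_k$ with $k<i$. We require that the number $m_i$ of lower sides of $\rho_i$ satisfies $2\le m_i\le d-1$. Chains and flattening are defined as for a pillow, and again every wire must lie on a chain.

**Definition 2.** We write $Z\searrow Y$ if $Y$ is obtained by flattening a fold in $Z$, and
$$f_Z-f_Y=p_{m_1}+\dots+p_{m_n}.\tag{2}$$

Equation (2) will allow us to ignore identifications between faces until the last step of the argument. Our first lemma is the simulation.

**Lemma 1.** *Let $Y$ be obtained from $T$ by an inner move. Then a 1-move turns $T$ into some $Z$ with $Z\searrow Y$.*

*Proof.* Let the move replace $A*\partial B$, where $B$ has vertices $v_0,\dots,v_j$, and put $\rho_i=A*(B-v_i)$. Make the 1-move on $\rho_0\cup\rho_1$. It creates a facet $(A-a)*B$ for each vertex $a$ of $A$. It also creates a second copy $\rho_i'$ of $A*(B-v_i)$ for each $i$ with $2\le i\le j$.

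The pairs $\rho_i,\rho_i'$ with $2\le i\le j$ form a fold. The sides of $\rho_i$ opposite $v_0$ and $v_1$ are creases. Those opposite the other vertices of $B$ are internal, and those opposite the vertices of $A$ are free. Thus $\rho_i$ has $i$ lower sides, and $2\le i\le d-1$.

The side of $\rho_i'$ opposite $a$ is glued to $(A-a)*B$, so every wire lies on a chain. The other end of this wire is the side $(A-a)*(B-v_i)$ in the boundary of $A*\partial B$. Hence flattening leaves $\partial A*B$, attached as it is in $Y$. Finally,
$$g-\sum_{i=2}^j p_i=(c_2-c_d)-(c_2-c_{j+1})-(c_{d+1-j}-c_d)=c_{j+1}-c_{d+1-j},$$
which gives (2). ∎

The main step is to push a fold across a neighbouring facet, using only 1-moves, and without changing what it flattens to.

**Lemma 2.** *Suppose that $Z\searrow Y$. Let $r$ be a side of a facet $\beta$ outside the fold. Assume that the chain starting at $r$ contains a wire, and ends on a facet other than $\beta$. Then a sequence of 1-moves turns $Z$ into some $Z_1$ with $Z_1\searrow Y$, in which the chain corresponding to $r$ has one wire fewer.*

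*Proof.* The two halves of a fold play symmetric roles. So we may assume that $r$ is glued to $s_0'$, where $s_0$ is a free side of an unprimed facet $\sigma_1$.

Choose a lower side $s_1$ of $\sigma_1$. If it is internal, it leads to an earlier facet $\sigma_2$, and we choose a lower side $s_2$ of $\sigma_2$. Continue until the chosen side $s_\ell$ is a crease. In $\sigma_t$, the *entry* $s_{t-1}$ is not lower and the *exit* $s_t$ is lower. Call the other $d-1$ sides of $\sigma_t$ its *walls*.

The facets
$$\sigma_1',\dots,\sigma_\ell',\sigma_\ell,\dots,\sigma_1$$
are distinct. Gluing them in a row, along the chosen sides only, gives an abstract ball $P$. Let $w$ be the vertex of $\beta$ opposite $r$, and let $w$ swallow these facets in order, each along one side. These $2\ell$ moves have index 1. Call the result $Z_1$.

The effect is to replace $\beta$ and $P$ by the cone from $w$ over $\partial P$ with the side $s_0'$ removed. The new facets are $w*s$ and $w*s'$ for each wall $s$, together with $\beta_1=w*s_0$. We regard $\beta_1$ as a copy of $\beta$, by identifying $s_0$ with $r$. The base of each new facet is glued as it was before. The sides $w*\tau$ with $\tau\subset s_0'$ take the places of the corresponding sides of $\beta$.

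*The new fold.* In the list of the fold, replace each $\sigma_t$ by the $d-1$ facets $w*s$ on its walls, putting those with $s$ lower first. Do the same in the mirror half, and leave $\beta_1$ outside. The base $s$ of $w*s$ keeps its kind, and it is lower precisely when it was lower before.

Every other side of $w*s$ has the form $w*\tau$, where $\tau=s\cap u$ for another side $u$ of $\sigma_t$. Its partner is found by walking around $\tau$ inside $P$ until we meet $\partial P$ again. There are three cases.

- If $u$ is a wall, the partner belongs to $w*u$. The side is internal, and is lower exactly when $w*u$ precedes $w*s$.
- If $u$ is the exit, the walk either stops at a wall of some $\sigma_{t'}$ with $t'>t$, or crosses $s_\ell$ and retraces its steps in the mirror half as far as $s'$. In the first event the side is internal and glued to an earlier facet. In the second it is a crease. Either way it is lower.
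- If $u$ is the entry, the walk stops either at a wall of some $\sigma_{t'}$ with $t'<t$, or at $s_0$. In the first event the side is internal and glued to a later facet. In the second we declare it free. Either way it is not lower.

The internal gluings just described are symmetric under the mirror.

Suppose that $\sigma_t$ had $m$ lower sides, so that $m-1$ of its walls were lower. The $k$th facet replacing it has one lower side from the exit and $k-1$ from the facets before it in this group. Its base is also lower when $k\le m-1$. The numbers of lower sides are therefore
$$2,\ 3,\ \dots,\ m,\ m,\ m+1,\ \dots,\ d-1.\tag{3}$$
They all lie in the permitted range.

*The chains.* The wire $s_0,s_0'$ has disappeared, and the base of $\beta_1$ is glued directly to the former partner of $s_0$. All the other old wires remain.

Now let $\tau$ be a $(d-2)$-face of $s_0$, and walk around $\tau$ in $P$. If the walk stops at a wall, we have one new wire. It runs from the side $w*\tau$ of $\beta_1$ to the side that has taken the place of the corresponding side of $\beta$. If instead the walk runs the whole length of $P$, then the side $w*\tau$ of $\beta_1$ has itself taken that place.

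So, when $\beta_1$ is identified with $\beta$, the chains have changed in just two ways. The first wire after $r$ has been removed, and at most one wire has been inserted next to each other side of $\beta$. The ends of the chains and their composite maps are unchanged. Hence every wire lies on a chain, and flattening still gives $Y$. The chain from $r$ does not end on $\beta$, so it has gained no wire and has lost one.

*The count.* We have $f_{Z_1}=f_Z+2\ell g$. By (3) and (1), replacing one $\sigma_t$ adds $p_2+\dots+p_{d-1}=2g$ to the right-hand side of (2). There are $\ell$ such replacements, so (2) still holds. ∎

**Corollary to Lemma 2.** *Suppose that $Z\searrow Y$, and that a sequence of 1-moves turns $Y$ into $Y^*$. Then a sequence of 1-moves turns $Z$ into some $Z^*$ with $Z^*\searrow Y^*$.*

*Proof.* It suffices to treat a single move. It is made across a pair of glued sides belonging to distinct facets $\alpha,\beta$ of $Y$. In $Z$ these sides are the ends of a chain. Apply Lemma 2 until this chain has no wires.

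The two facets are now glued directly and lie outside the fold, so we can make the same 1-move on them. This leaves the fold intact and commutes with flattening. It adds $g$ to both polynomials on the left of (2). ∎

It remains to see that a fold can be removed by legitimate moves. We use the following theorem of Cohen [Ch]: if a PL map from a closed PL manifold $M$ onto a polyhedron has collapsible point preimages, then that polyhedron is PL homeomorphic to $M$.

**Proposition 2.** *Let $Z$ be a triangulation of $M$, and suppose that $Z\searrow Y$. Then $Y$ is obtained from $Z$ by a sequence of 2–0 moves, passing only through triangulations of $M$.*

*Proof.* First consider flattening a pillow of order $m$ in any gluing $T$, with result $T'$ and graph $G$. We claim that
$$f_{T'}\ \ge\ f_T-p_m\tag{4}$$
in every coefficient, with equality throughout exactly when the flattening is a 2–0 move.

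A proper face of $\rho$ that contains $X$ lies only in sides that are glued by the mirror map. It is therefore identified with its mirror image and with nothing else. Counting ordered faces with the weights $x^k/k!$, the vertices of $G$ thus have total weight $f_T-b_{d+1-m}-x^{d+1}$. Its edges have total weight $b_m-x^{d+1}$.

Each ordered face of $T'$ lies in one component of $G$, since the new gluings are composed of old gluings and mirror maps. Every component contains such a face. Indeed, a face of $\rho$ that does not contain $X$ lies in one end of a wire, and can be carried along a chain to a facet outside the pillow; the same holds for $\rho'$. Finally, the number of components of a graph is at least its number of vertices minus its number of edges, with equality only for a forest. This proves the claim.

Next we show that if $T$ is a triangulation of $M$ and the flattening is a 2–0 move, then $T'$ is a triangulation of $M$. Permutations of ordered faces act freely on the vertices of $G$, and on its edges. An automorphism of a finite tree fixes a vertex or an edge. So no nontrivial permutation preserves a component of $G$, and no face of $T'$ is identified with itself by such a permutation.

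Star $C$, its mirror image and $X$, at points $y$, $y'$ and $z$. The pillow becomes $\partial C*\partial X*J$, where $J$ is the path through $y,z,y'$. Shrinking $J$ to a point induces a PL surjection $|T|\to|T'|$. Each point preimage is homeomorphic to a component of $G$, and so is a tree. Cohen's theorem gives $|T'|\cong M$.

Now consider the given fold. All lower sides of $\rho_1$ are creases, so $\rho_1,\rho_1'$ is a pillow of order $m_1$. Its wires lie on chains: an internal side leads at once to a later facet, and there is no closed circuit of free sides. Flatten this pillow. The internal sides that were glued to $\rho_1$ become creases. The remaining pairs form a fold with the same numbers $m_2,\dots,m_n$, which flattens to $Y$.

Continuing in this way, we reach $Y$ by flattening pillows of orders $m_1,\dots,m_n$. Inequality (4) holds at each step, and by (2) the sum of these inequalities is an equality. Hence equality holds at each step. So every step is a 2–0 move, and every gluing along the way is a triangulation of $M$. ∎

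We can now assemble the proof.

**Theorem 1.** *Any two triangulations $K$ and $L$ of a closed PL manifold of dimension $d\ge3$ are joined by $1$–$(d+1)$ moves, then $2$–$d$ moves, then 2–0 moves, then $(d+1)$–$1$ moves. If they are joined by inner moves, the first and last stages may be omitted.*

*Proof.* By Proposition 1 we need only consider a sequence $K=K_0,\dots,K_n=L$ of inner moves. We show by induction on $n$ that there are gluings
$$Z_0\searrow Z_1\searrow\dots\searrow Z_n=K_n,$$
where $Z_0$ is obtained from $K$ by 1-moves. For $n=0$ there is nothing to prove.

Suppose that we have such gluings $Z_0\searrow\dots\searrow Z_{n-1}=K_{n-1}$. By Lemma 1, a 1-move turns $Z_{n-1}$ into some $Z_{n-1}^*$ with $Z_{n-1}^*\searrow K_n$. Apply the Corollary to Lemma 2 to $Z_{n-2}\searrow Z_{n-1}$, then to $Z_{n-3}\searrow Z_{n-2}$, and so on. This gives
$$Z_0^*\searrow Z_1^*\searrow\dots\searrow Z_{n-1}^*\searrow K_n,$$
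where each $Z_i^*$ is obtained from $Z_i$ by 1-moves. In particular $Z_0^*$ is obtained from $K$ by 1-moves, which completes the induction.

Pachner moves preserve the manifold, so $Z_0$ is a triangulation of it. Applying Proposition 2 to each fold in turn takes $Z_0$ to $L$ by 2–0 moves. ∎

The proof is an algorithm for sorting a given sequence, although the sorted sequence may be very much longer. Read backwards, it gives a second ordering, in which the middle stages are 0–2 moves followed by $d$–$2$ moves. We end by noting two things that have not been proved. For $d\geq4$ we have not shown that equal vertex numbers imply the hypothesis of the second part of Theorem 1. Nor have we obtained an ordering that uses Pachner moves alone, as Burton and He conjectured is possible in dimension three.

## References

[AP] K Adiprasito, I Pak, *All triangulations have a common stellar subdivision*, arXiv:2404.05930

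[Am] G Amendola, *A calculus for ideal triangulations of three-manifolds with embedded arcs*, Math. Nachr. 278 (2005) 975–994

[BH] B A Burton, A He, *Connecting 3-manifold triangulations with unimodal sequences of elementary moves*, arXiv:2012.02398

[Ch] M M Cohen, *Simplicial structures and transverse cellularity*, Ann. of Math. 85 (1967) 218–245

[Co] A Coward, *Ordering the Reidemeister moves of a classical knot*, Algebr. Geom. Topol. 6 (2006) 659–671

[FG] M Ferri, C Gagliardi, *Crystallisation moves*, Pacific J. Math. 100 (1982) 85–103

[Li] W B R Lickorish, *Simplicial moves on complexes and manifolds*, Geom. Topol. Monogr. 2 (1999) 299–320

[Ma] S V Matveev, *Transformations of special spines and the Zeeman conjecture*, Math. USSR-Izv. 31 (1988) 423–434

[Pa] U Pachner, *P.L. homeomorphic manifolds are equivalent by elementary shellings*, European J. Combin. 12 (1991) 129–145

[Pi] R Piergallini, *Standard moves for standard polyhedra and spines*, Rend. Circ. Mat. Palermo (2) Suppl. 18 (1988) 391–414

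[ST] J Spreer, L Tobin, *Small triangulations of simply connected 4-manifolds*, arXiv:2501.18933
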